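# Free convolution preserves symmetric unimodality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the free analogue of Wintner's theorem: the free convolution of two symmetric unimodal laws is unimodal, both on the real line and on the unit circle. This settles two conjectures of Hasebe and Ueda. The same holds for all free convolution powers of order $t\ge1$. The proof rests on a monotonicity theorem for Green functions of Steiner symmetric domains. We also show that the corresponding statement on the positive half-line is false, and that point masses are the only freely strongly unimodal laws on the line. These results answer questions of Hasebe–Ueda–Wang and Hasebe–Ueda.

## 1. Introduction

A measure on $\mathbb R$ is *unimodal* if it equals $c\delta_a+f(x)\,dx$, with $f$ nondecreasing on $(-\infty,a)$ and nonincreasing on $(a,\infty)$. On the unit circle $\mathbb T$ one uses the same definition on an interval of length $2\pi$.

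Let $\mathcal U(\mathbb R)$ be the set of probability measures $c\delta_0+f(|x|)\,dx$ with $f$ nonincreasing. Let $\mathcal U(\mathbb T)$ consist of the images under $x\mapsto e^{ix}$ of those supported in $[-\pi,\pi]$. Up to translation or rotation, these are all the symmetric unimodal laws.

Two theorems govern unimodality under classical convolution. Wintner [Wi] proved that $\mathcal U(\mathbb R)$ is closed under convolution. Ibragimov [Ib] proved that $\mu*\nu$ is unimodal for every unimodal $\nu$ exactly when $\mu$ is log-concave. This paper determines the free counterparts of both.

### Previous results

Zhong [Zh] proved that the law $\lambda_t$ of free unitary Brownian motion is unimodal. On the line, unimodality is known for:

- free stable laws (Biane's appendix to [BP]);
- freely selfdecomposable laws (Hasebe–Thorbjørnsen [HT]);
- symmetric freely infinitely divisible laws with unimodal Lévy measure (Hasebe–Sakuma [HS]).

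Hasebe and Ueda proved that $\mathcal U(\mathbb R)$ is preserved by free convolution with a semicircle law [HU1], and that $\mathcal U(\mathbb T)$ is preserved by free convolution with $\lambda_t$ [HU2]. The same holds for Cauchy laws and Poisson kernels, for which free and classical convolution coincide. They conjectured the general statement on the line [HU1, §3.2] and on the circle [HU2, §5.1].

Hasebe, Ueda and Wang proved the analogue for free positive multiplicative Brownian motion and asked about general symmetric factors on $(0,\infty)$ [HUW, §4]. In all these preservation results, at least one factor is freely infinitely divisible.

A law $\mu$ is *freely strongly unimodal* if its free convolution with every unimodal law is unimodal. Hasebe and Ueda showed that no nondegenerate law of finite variance on $\mathbb R$ has this property. They asked whether any nondegenerate law has it [HU1, Problem 3.11].

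To my knowledge, all four questions have remained open.

### New results

**Theorem A (free Wintner theorem).** Let $t\ge1$.

1. If $\mu,\nu\in\mathcal U(\mathbb R)$, then $\mu\boxplus\nu$ and $\mu^{\boxplus t}$ belong to $\mathcal U(\mathbb R)$.
2. If $\mu,\nu\in\mathcal U(\mathbb T)$, then $\mu\boxtimes\nu$ and $\mu^{\boxtimes t}$ belong to $\mathcal U(\mathbb T)$.

No moment, regularity or divisibility assumption is made. As in [Zh], $\mu^{\boxtimes t}$ is the power with positive mean, and powers of Haar measure are Haar measure.

A law on $(0,\infty)$ is *log-unimodal* if its image under $\log$ is unimodal.

**Theorem B (failure on the half-line).** Let $\mu_L$ be the image under $\exp$ of $\frac34\delta_0+\frac14\mathrm{Unif}[-L,L]\in\mathcal U(\mathbb R)$. For all large $L$, the law $\mu_L\boxtimes\mu_L$ is not log-unimodal.

**Theorem C (free strong unimodality).** Let $\mu$ be any probability measure on $\mathbb R$ other than a point mass, and let $N\ge1$. There is a compactly supported unimodal law $\nu$ such that, on some interval, $\mu\boxplus\nu$ has an analytic density with at least $N$ strict local maxima. Hence the freely strongly unimodal laws on $\mathbb R$ are exactly the point masses.

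Theorem A comes from a result in potential theory. Write $w=x+iy$. Call a domain *Steiner symmetric* if, with each point $w$, it contains the segment $[w,\bar w]$.

**Theorem D.** Let $D$ be a Steiner symmetric domain with $0\in D\subset H=\{x>-\frac12\}$. Let $g$ and $h=\log|1+1/w|$ be the Green functions of $D$ and $H$ with pole $0$. Then
$$\partial_y(g/h)\le0\qquad\text{on }D\cap\{y>0\}.$$

It is classical that $g$ and $h$ each decrease in $|y|$. Theorem D says that $g$ does so at the faster relative rate. Its relevance is that $1-g/h$ is additive under $\boxtimes$ when $D$ is the range of the moment generating function. The lines $x=\text{const}$ correspond to levels of the density. The idea of working along these levels goes back to [HaT] and [HT].

## 2. Preliminaries

Let $\mathbb D$ be the unit disc, $\mathbb C^+$ the upper half-plane, $\mathbb D^+=\mathbb D\cap\mathbb C^+$, and $Q$ the open first quadrant. For laws on $\mathbb R$, put
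$$G_\mu(z)=\int\frac{d\mu(s)}{z-s},\qquad F_\mu=\frac1{G_\mu}.$$
For laws on $\mathbb T$ or $(0,\infty)$, put
$$\psi_\mu(z)=\int\frac{sz}{1-sz}\,d\mu(s),\qquad \eta_\mu=\frac{\psi_\mu}{1+\psi_\mu}.$$
For a law on $\mathbb T$ we have $\psi_\mu(\mathbb D)\subset H$.

**Lemma 1.** A conjugation-invariant law $\mu$ on $\mathbb T$ lies in $\mathcal U(\mathbb T)$ if and only if $\operatorname{Im}(z\psi_\mu'(z))\ge0$ on $\mathbb D^+$.

An even law $\mu$ on $\mathbb R$ lies in $\mathcal U(\mathbb R)$ if and only if $\operatorname{Im}G_\mu'>0$ on $Q$. In that case $\operatorname{Re}G_\mu(z)$ has the same sign as $\operatorname{Re}z$.

*Proof.* Laws in either class are mixtures of uniform laws on centred arcs or intervals of half-length $a\ge0$. For these, respectively,
$$z\psi'(z)=\frac{\sin a}{a}\,\frac1{z+1/z-2\cos a},$$
$$G'(z)=\frac{-1}{z^2-a^2},\qquad \operatorname{Re}G(z)=\frac1{2a}\log\Big|\frac{z+a}{z-a}\Big|,$$
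with the limiting values at $a=0$. This gives the stated signs.

Conversely, the sign conditions say that the Poisson integrals of $\mu$ are symmetric decreasing. These converge weakly to $\mu$, and both classes are weakly closed. ∎

Let $\mathcal S$ be the class of holomorphic functions $\psi\not\equiv0$ on $\mathbb D$ with real coefficients, $\psi(0)=0$, and $\operatorname{Im}(z\psi')\ge0$ on $\mathbb D^+$. We recall its classical geometry (cf. [Ro]).

The inequality is strict by the minimum principle. Integrating it along radii gives $\operatorname{Im}\psi>0$ on $\mathbb D^+$. Thus $t\mapsto\psi(re^{it})$, $0<t<\pi$, lies in $\mathbb C^+$ and has strictly decreasing real part. By the argument principle, $\psi$ is univalent and $D=\psi(\mathbb D)$ is Steiner symmetric. Also $\psi'(0)>0$. The Green function $g=-\log|\psi^{-1}|$ satisfies
$$g_y(\psi(z))=\operatorname{Im}\frac1{z\psi'(z)}.\tag{1}$$

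Conversely, let $D$ be as in Theorem D. It is simply connected. For $c>0$, reflection in the line $y=c$ maps $D\cap\{y>c\}$ into $D$. The maximum principle gives $g(x+iy)\le g(x+i(2c-y))$ on this set, so $g_y\le0$ for $y>0$. Formula (1) holds for every Riemann map fixing $0$. Hence the Riemann map of $D$ with $\psi(0)=0<\psi'(0)$ belongs to $\mathcal S$.

## 3. Proof of Theorem D

We first show that, on a vertical piece of the boundary, the density of harmonic measure decays at least as fast as $|w|^{-2}$. We then apply an infinitesimal form of this fact to a level domain of $g/h$.

### 3.1. A one-variable inequality

**Lemma 2.** Let $f$ be nonconstant, bounded and holomorphic on $\mathbb C^+$, continuous up to $\mathbb R$, and such that $f(-\bar\zeta)=-\overline{f(\zeta)}$. Suppose that $v=\operatorname{Im}f|_{\mathbb R}$ vanishes on $[0,a]$ and is nondecreasing on $[0,\infty)$. Let $\ell\ge0$ and write $f(i\ell)=ib$. Then
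$$t\longmapsto\frac{f(t)^2+b^2}{(t^2+\ell^2)f'(t)}$$
is positive and nonincreasing on $(0,a)$.

*Proof.* We have $f(0)=0$, and $v$ is even. The Poisson representation and integration by parts give
$$f'(\zeta)=\frac1\pi\int_{\mathbb R}\frac{v(s)\,ds}{(s-\zeta)^2}=A(\zeta^2),\qquad A(u)=\frac2\pi\int_a^\infty\frac{s\,dv(s)}{s^2-u}.$$
On $(-\infty,a^2)$ both $A$ and $A'$ are positive. The Cauchy–Schwarz inequality gives $AA''\ge2(A')^2$, so $1/A$ is concave there.

After rescaling the variable and the function, it suffices to check the sign of the logarithmic derivative at $t=1<a$ when $f'(1)=1$. Put
$$\kappa=A'(1)=\tfrac12f''(1),\qquad \alpha=1+\kappa,\qquad X=f(1).$$
We must prove
$$\frac X{X^2+b^2}\le\kappa+\frac1{1+\ell^2}=\frac{\alpha+\kappa\ell^2}{1+\ell^2}.\tag{2}$$

By concavity, $1/A(u)\le\alpha-\kappa u$ for $u\le1$. Since $X=\int_0^1A(s^2)\,ds$, we obtain $1/\alpha\le X\le1$. Using $\arctan s\ge s/\sqrt{1+s^2}$, we also obtain
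$$b=\int_0^\ell A(-s^2)\,ds\ge\int_0^\ell\frac{ds}{\alpha+\kappa s^2}\ge\frac{\ell}{\sqrt{\alpha(\alpha+\kappa\ell^2)}}.$$
Therefore
$$(\alpha+\kappa\ell^2)\Big(X+\frac{b^2}X\Big)\ge\alpha X+\ell^2\Big(\kappa X+\frac1{\alpha X}\Big)\ge1+\ell^2\Big(\frac\kappa\alpha+\frac1\alpha\Big)=1+\ell^2.$$
This is (2). ∎

### 3.2. Vertical boundary segments

Call $\psi\in\mathcal S$ *regular* if it extends to an injective $C^\infty$ map on $\overline{\mathbb D}$ with $\psi'\ne0$. Then $D=\psi(\mathbb D)$ is a Jordan domain, and $g$ is smooth on $\overline D\setminus\{0\}$ with $\nabla g\ne0$. The arc
$$\gamma(t)=\psi(e^{it}),\qquad 0\le t\le\pi,$$
lies in $\mathbb C^+$ except for its endpoints, and its real part is nonincreasing.

**Lemma 3.** If $\psi$ is regular, then $|w|^2|\nabla g(w)|$ is a nonincreasing function of $y$ on every vertical segment contained in $\gamma$.

*Proof.* Take a maximal such segment $[x_0+iy_1,x_0+iy_2]$, with $0\le y_1<y_2$. Replacing $\psi(z)$ by $-\psi(-z)$ if necessary, we may assume that $\gamma$ traverses it upwards. After this segment, $\gamma$ stays in $\{x<x_0\}$.

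Thus $D'=D\cap\{x<x_0\}$ is the Jordan domain bounded by this final part of $\gamma$, its conjugate, and the segment $[x_0-iy_2,x_0+iy_2]$. Let $\Phi:\mathbb C^+\to D'$ be the conformal map with
$$\Phi(0)=x_0,\qquad\Phi(\pm1)=x_0\pm iy_2.$$
By uniqueness, $\Phi(-\bar\zeta)=\overline{\Phi(\zeta)}$. Write $\Phi=x_0+if$. Since $\operatorname{Im}f=x_0-\operatorname{Re}\Phi$, the function $f$ satisfies the hypotheses of Lemma 2 with $a=1$.

Define $\tau\in[0,1)$ by $f(\tau)=y_1$. The boundary function $\beta=g\circ\Phi|_{\mathbb R}$ is even, nonnegative, and zero outside $[-\tau,\tau]$.

If $x_0>0$, the pole $0$ lies in $D'$. It then equals $\Phi(i\ell)$ for some $\ell>0$, and $f(i\ell)=ix_0$. If $x_0\le0$, set $\ell=0$. In all cases,
$$g(\Phi(\zeta))=\log\Big|\frac{\zeta+i\ell}{\zeta-i\ell}\Big|+\frac1\pi\int_{-\tau}^{\tau}\frac{\operatorname{Im}\zeta}{|\zeta-s|^2}\,\beta(s)\,ds.$$
For $x_0\ne0$ this is the Poisson formula for a bounded harmonic function. For $x_0=0$, first subtract $\log|(\zeta+i)/\zeta|$, which is itself the Poisson integral of its boundary values.

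Take the normal derivative at $t\in(\tau,1)$, and put $w=x_0+if(t)$. Since $\beta$ is even,
$$|\nabla g(w)|\,f'(t)=\frac{2\ell}{t^2+\ell^2}+\frac2\pi\int_0^\tau\frac{t^2+s^2}{(t^2-s^2)^2}\,\beta(s)\,ds.$$
Consequently,
$$|w|^2|\nabla g(w)|=2\ell\,\frac{f(t)^2+x_0^2}{(t^2+\ell^2)f'(t)}+\Big(1+\frac{x_0^2}{f(t)^2}\Big)\cdot\frac{f(t)^2}{t^2f'(t)}\cdot\frac2\pi\int_0^\tau\frac{1+s^2/t^2}{(1-s^2/t^2)^2}\,\beta(s)\,ds.$$
The first term is zero if $\ell=0$, and otherwise is nonincreasing by Lemma 2. The second term is a product of three nonnegative nonincreasing factors; for the middle one, use Lemma 2 with $\ell=0$. Since $y=f(t)$ increases with $t$, the lemma follows. ∎

### 3.3. Vertical tangents

**Lemma 4.** Let $\psi$ be regular and $w_0=x_0+iy_0\in\partial D$. Assume one of the following:

- $y_0>0$ and $g_y(w_0)=0$, in which case put $k=1$;
- $y_0=0$ and $g_{yy}(w_0)=0$, in which case put $k=2$.

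Then $g_x(w_0)\ne0$ and $\partial_y^k\big(|w|^2|g_x|\big)(w_0)\le0$.

*Proof.* In both cases $g_y(w_0)=0$, so $g_x(w_0)\ne0$. Write $w_0=\psi(e^{it_0})$ and $p(t)=\operatorname{Re}\psi(e^{it})$. By (1), $p'(t_0)=0$.

If $k=1$, then $p'\le0$ near $t_0$, so $p''(t_0)=0$. If $k=2$, differentiating $g(\psi(e^{it}))=0$ twice gives $p''(t_0)=0$. In that case $p'''(t_0)=0$ as well, because $p$ is even about $t_0\in\{0,\pi\}$. So in both cases $p'$ vanishes at $t_0$ to order at least $k+1$.

We now flatten the boundary near $w_0$. Choose smooth, even, $2\pi$-periodic functions $\chi_\varepsilon$ with values in $[0,1]$ such that:

- $\chi_\varepsilon=0$ within distance $\varepsilon$ of $\pm t_0$;
- $\chi_\varepsilon=1$ beyond distance $2\varepsilon$ from $\pm t_0$;
- $\chi_\varepsilon^{(j)}=O(\varepsilon^{-j})$ for each $j$.

The odd function $\chi_\varepsilon p'$ has an even periodic primitive $p_\varepsilon$ of mean zero. Let $\psi_\varepsilon$ be holomorphic on $\mathbb D$, with $\psi_\varepsilon(0)=0$ and boundary real part $p_\varepsilon$.

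By Leibniz's rule, $(p_\varepsilon-p)^{(k+2)}$ is uniformly bounded and supported on a set of length $O(\varepsilon)$. It therefore tends to zero in $L^2$. If $c_n$ are the Taylor coefficients of $\psi_\varepsilon-\psi$, then
$$\sum n^{k+1}|c_n|\le\Big(\sum n^{-2}\Big)^{1/2}\Big(\sum n^{2k+4}|c_n|^2\Big)^{1/2}\longrightarrow0.$$
Thus $\psi_\varepsilon\to\psi$ in $C^{k+1}(\overline{\mathbb D})$.

The function $\operatorname{Im}(z\psi_\varepsilon')$ equals $-\chi_\varepsilon p'\ge0$ on the upper semicircle and vanishes on $[-1,1]$. Also, $\psi$ is bi-Lipschitz on $\overline{\mathbb D}$. Hence, for small $\varepsilon$, the function $\psi_\varepsilon$ is a regular element of $\mathcal S$. Let $g_\varepsilon$ be the Green function of its image.

The point $w_\varepsilon=\psi_\varepsilon(e^{it_0})$ lies inside a vertical boundary segment, on which $|\nabla g_\varepsilon|=|\partial_xg_\varepsilon|$. Lemma 3 gives
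$$\partial_y^k\big(|w|^2|\partial_xg_\varepsilon|\big)(w_\varepsilon)\le0.$$
For $k=2$ this holds because the function is even in $y$ and nonincreasing for $y>0$. The left side depends continuously on the derivatives of $\psi_\varepsilon$ of order at most $k+1$ at $e^{it_0}$. Letting $\varepsilon\to0$ finishes the proof. ∎

### 3.4. Completion of the proof

Write $D=\psi(\mathbb D)$ with $\psi\in\mathcal S$. The harmonic function $-g_y$ is positive for $y>0$ and vanishes for $y=0$. By Hopf's lemma, the real-analytic function $-g_y/y$ is positive on all of $D\setminus\{0\}$.

The Green function of $\psi(r\mathbb D)$ is $g+\log r$, so it suffices to treat these domains and let $r\uparrow1$. We may therefore assume that $\psi$ is univalent near $\overline{\mathbb D}$, that $\overline D\subset H$, and that $-g_y/y>0$ on $\partial D$. Set
$$\theta=g/h,\qquad \phi=-\theta_y/y.$$
Since $\theta$ is even in $y$, both functions are real-analytic near $\overline D\setminus\{0\}$. On $\partial D$ we have $\theta=0$ and $\phi=-g_y/(yh)>0$. We shall show that $\phi>0$ everywhere.

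**Step 1: the level sets of $\theta$.** Put $\eta=\psi/(1+\psi)$, so that $h\circ\psi=-\log|\eta|$. The function $U(z)=\log|z/\eta(z)|$ is harmonic near $\overline{\mathbb D}$. It is positive on $\mathbb T$, and hence on $\mathbb D$. With $r=|z|$,
$$\frac1{\theta(\psi(z))}=1+\frac{U(z)}{\log(1/r)}.$$
Harnack's inequality and the bound $2\log(1/r)<1/r-r$ give
$$\partial_r\log\frac{U}{\log(1/r)}\ge-\frac2{1-r^2}+\frac1{r\log(1/r)}>0.$$
So $\theta\circ\psi$ decreases from $1$ to $0$ along every radius, with nonzero derivative. Put $\theta(0)=1$.

For $0<c<1$, it follows that $D_c=\{\theta>c\}$ is a conjugation-invariant domain bounded by an analytic Jordan curve. Its Green function with pole $0$ is
$$g^c=\frac{g-ch}{1-c}=\frac{h\,(\theta-c)}{1-c}.\tag{3}$$

**Step 2: the first level at which monotonicity fails.** Suppose that $\{\phi\le0\}$ is nonempty. The sets $\{\theta\le c\}$ with $c<1$ are compact and avoid $0$. Hence $\theta$ attains a minimum $c\in(0,1)$ on $\{\phi\le0\}$, at a point $w_0=x_0+iy_0$ with $y_0\ge0$. Then
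$$\phi>0\ \text{ on }\{\theta<c\},\qquad\phi\ge0\ \text{ on }\partial D_c,\qquad\phi(w_0)=0.\tag{4}$$
By (3), $g^c_y\le0$ on the upper half of $\partial D_c$. By (1), the normalized Riemann map $\psi_c$ of $D_c$ satisfies $\operatorname{Im}(z\psi_c')\ge0$ on $\partial\mathbb D^+$, and hence on $\mathbb D^+$. So $\psi_c$ is a regular element of $\mathcal S$.

**Step 3: a contradiction.** Put $k=1$ if $y_0>0$, and $k=2$ if $y_0=0$. Since $\phi(w_0)=0$,
$$\theta(x_0+iy)-c=O(|y-y_0|^{k+1}).\tag{5}$$
Thus Lemma 4 applies to $g^c$ at $w_0$. By Step 1, $\theta_x(w_0)\ne0$; let $\sigma$ be its sign.

We have $(1-c)g^c_x=h\theta_x+h_x(\theta-c)$. By (5), the last term does not contribute to $y$-derivatives of order at most $k$ at $w_0$. With $m=|w|^2h$, Lemma 4 therefore says that $\partial_y^k(\sigma m\theta_x)(w_0)\le0$. Expanding, and using $m_y(w_0)=0$ when $k=2$, we get
$$\sigma m\,\partial_y^k\theta_x\le-|\theta_x|\,\partial_y^km\qquad\text{at }w_0.\tag{6}$$

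Put $q=(1+2x)/|w|^2>0$. Then $m=\frac12|w|^2\log(1+q)$, and
$$\frac{m_y}{y}=\log(1+q)-\frac q{1+q}>0.$$
Hence $\partial_y^km(w_0)>0$ in both cases. By (6), $\sigma\,\partial_y^k\theta_x(w_0)<0$, which means $\sigma\phi_x(w_0)>0$.

For small $\varepsilon>0$, the point $w_0-\sigma\varepsilon$ therefore has $\theta<c$ and $\phi<0$. This contradicts (4) and proves Theorem D. ∎

## 4. Proof of Theorem A

### 4.1. Two inequalities for the transforms

**Proposition 5.** (a) If $\mu\in\mathcal U(\mathbb T)$ is not Haar measure and $z\in\mathbb D^+$, then
$$-\operatorname{Im}\frac1{z\psi_\mu'(z)}\ \ge\ \frac{\log|z|}{\log|\eta_\mu(z)|}\Big(-\operatorname{Im}\frac1{\psi_\mu(z)(1+\psi_\mu(z))}\Big).$$

(b) If $\mu\in\mathcal U(\mathbb R)$ and $z\in Q$, then
$$-\operatorname{Im}\frac1{G_\mu'(z)}\ \ge\ \frac{\operatorname{Im}z}{\operatorname{Im}F_\mu(z)}\,\operatorname{Im}\big(F_\mu(z)^2\big).$$

Both are equalities for the point mass at the identity.

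*Proof.* (a) By Lemma 1, $\psi_\mu\in\mathcal S$. Theorem D for $D=\psi_\mu(\mathbb D)$ gives $-g_y\ge(g/h)(-h_y)$. Evaluate this at $w=\psi_\mu(z)$, using (1) and $h_y=\operatorname{Im}\frac1{w(1+w)}$.

(b) By truncation we may assume that $\mu$ has compact support. For small $\varepsilon$, its image under $s\mapsto e^{i\varepsilon s}$ lies in $\mathcal U(\mathbb T)$. Let $\psi_\varepsilon$ and $\eta_\varepsilon$ be the transforms of this image, and put $Z=e^{i\varepsilon z}$.

Since $\mu$ is even, $\varepsilon\psi_\varepsilon(Z)\to iG_\mu(z)$ locally uniformly on $\mathbb C^+$. It follows that
$$\varepsilon^2Z\psi_\varepsilon'(Z)\to G_\mu'(z),\qquad \varepsilon^2\psi_\varepsilon(Z)\big(1+\psi_\varepsilon(Z)\big)\to-G_\mu(z)^2,$$
$$-\varepsilon^{-1}\log|\eta_\varepsilon(Z)|\to\operatorname{Im}F_\mu(z).$$
Also $-\log|Z|=\varepsilon\operatorname{Im}z$. Apply (a) at $Z$, divide by $\varepsilon^2$, and let $\varepsilon\to0$. ∎

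### 4.2. The circle

If a factor is Haar measure, so is the result. Otherwise the transforms $\psi_{\mu_j}$ of the factors lie in $\mathcal S$. Since they are univalent, we can write
$$z/\eta_{\mu_j}(z)=e^{u_j(z)},$$
with $u_j$ holomorphic on $\mathbb D$ and real on $(-1,1)$. In particular, the convolution powers of [BB2] exist.

We treat two cases together: $\rho=\mu_1\boxtimes\mu_2$, with weights $t_1=t_2=1$, and $\rho=\mu_1^{\boxtimes t}$, with the single weight $t_1=t$. Write $\psi=\psi_\rho$ and $\eta=\eta_\rho$.

The subordination theorems ([Bi], [BB3, Theorem 3.2], [BB2, Theorem 3.5]) provide holomorphic maps $\omega_j:\mathbb D\to\mathbb D$, fixing $0$, with $\psi=\psi_{\mu_j}\circ\omega_j$. In the first case $\omega_1\omega_2=z\eta$, and in the second $\omega_1e^{(t-1)u_1(\omega_1)}=z$. In both cases this can be written as
$$z=\eta(z)\exp\Big(\sum_jt_ju_j(\omega_j(z))\Big).\tag{7}$$

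If $\psi(z)$ is real, then every $\omega_j(z)$ is real, and so $z$ is real by (7). Equation (7) also gives $\psi'(0)>0$. Hence $\operatorname{Im}\psi(z)$ has the sign of $\operatorname{Im}z$. It follows that $\rho$ is conjugation-invariant and that $\omega_j(\mathbb D^+)\subset\mathbb D^+$.

Fix $z\in\mathbb D^+$, and put $w=\psi(z)=x+iy$. Since $\operatorname{Im}(w(1+w))=y(1+2x)>0$,
$$J:=-\operatorname{Im}\frac1{w(1+w)}>0.$$
Recall that $e^{u_j(\omega_j)}=\omega_j/\eta$. Taking moduli in (7) gives
$$\frac{\log|z|}{\log|\eta|}=1+\sum_jt_j\Big(\frac{\log|\omega_j|}{\log|\eta|}-1\Big).$$
Logarithmic differentiation of (7) shows that $\psi'(z)\ne0$ and
$$\frac1{z\psi'(z)}=\frac1{w(1+w)}+\sum_jt_j\Big(\frac1{\omega_j\psi_{\mu_j}'(\omega_j)}-\frac1{w(1+w)}\Big).$$
Apply Proposition 5(a) to $\mu_j$ at $\omega_j(z)$. We obtain
$$-\operatorname{Im}\frac1{z\psi'(z)}\ge J\Big[1+\sum_jt_j\Big(\frac{\log|\omega_j|}{\log|\eta|}-1\Big)\Big]=J\,\frac{\log|z|}{\log|\eta|}>0.$$
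By Lemma 1, $\rho\in\mathcal U(\mathbb T)$.

### 4.3. The line

Let $\rho=\mu_1\boxplus\mu_2$ or $\rho=\mu_1^{\boxplus t}$, with the same weights. Write $G=G_\rho$ and $F=F_\rho$. By [Bi], [BB3] and [BB1], there are holomorphic maps $\omega_j:\mathbb C^+\to\mathbb C^+$ with
$$F=F_{\mu_j}\circ\omega_j,\qquad z=F(z)+\sum_jt_j\big(\omega_j(z)-F(z)\big).\tag{8}$$

If $F(z)$ is purely imaginary, then so is every $\omega_j(z)$, by Lemma 1, and hence so is $z$. Since $F(z)/z\to1$ nontangentially at infinity, $\operatorname{Re}F(z)$ has the sign of $\operatorname{Re}z$. Thus $\rho$ is even, and $F$ and the $\omega_j$ map $Q$ into $Q$.

For $z\in Q$, differentiating (8) shows that $G'(z)\ne0$ and
$$\frac1{G'(z)}=-F^2+\sum_jt_j\Big(\frac1{G_{\mu_j}'(\omega_j)}+F^2\Big).$$
Proposition 5(b) and the imaginary part of (8) now give
$$-\operatorname{Im}\frac1{G'(z)}\ge\operatorname{Im}(F^2)\Big[1+\sum_jt_j\Big(\frac{\operatorname{Im}\omega_j}{\operatorname{Im}F}-1\Big)\Big]=\operatorname{Im}(F^2)\,\frac{\operatorname{Im}z}{\operatorname{Im}F}>0.$$
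By Lemma 1, $\rho\in\mathcal U(\mathbb R)$. This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

For a finite even measure $\sigma$ on $\mathbb R$, define
$$M_\sigma(u)=\int\tanh\frac{u+t}2\,d\sigma(t)=\int\frac{\sinh u}{\cosh u+\cosh t}\,d\sigma(t),\qquad|\operatorname{Im}u|<\pi.$$
The second integrand vanishes as $|t|\to\infty$. So $M_\sigma(u)$ is continuous under vague convergence of even subprobability measures.

If $\sigma$ is a probability measure and $\mu$ is its image under $\exp$, then $1+2\psi_\mu(-e^u)=-M_\sigma(u)$. The transform $\Sigma_\mu(z)=\eta_\mu^{-1}(z)/z$ therefore satisfies
$$\log\Sigma_\mu\Big(-\frac{1+s}{1-s}\Big)=M_\sigma^{-1}(s)-2\operatorname{artanh}s,\qquad-1<s<1.$$
Recall that $\Sigma_{\mu\boxtimes\nu}=\Sigma_\mu\Sigma_\nu$ on $(-\infty,0)$ [BV].

Let $\sigma_L$ and $\tau_L$ be the images under $\log$ of $\mu_L$ and $\mu_L\boxtimes\mu_L$. Both are even, because $\boxtimes$ commutes with inversion. As $L\to\infty$, we have $M_{\sigma_L}(u)\to\frac34\tanh(u/2)$. Hence, for $|s|<\frac34$,
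$$M_{\tau_L}^{-1}(s)=2M_{\sigma_L}^{-1}(s)-2\operatorname{artanh}s\ \longrightarrow\ K(s):=4\operatorname{artanh}\frac{4s}3-2\operatorname{artanh}s.$$
The function $K$ is an increasing bijection from $(-\frac34,\frac34)$ onto $\mathbb R$.

Suppose that $\tau_L$ is unimodal along a sequence $L\to\infty$. A subsequence converges vaguely to an even unimodal subprobability measure $\tau$, and $M_\tau=K^{-1}$ on $\mathbb R$. By the addition formula for $\tanh$, the quantities $s=M_\tau(u)$ and $T=\tanh(u/2)$ satisfy
$$16s^3-8Ts^2-15s+9T=0.$$
This identity extends analytically to $|\operatorname{Im}u|<\pi$.

For real $T>5$, the cubic is positive at $s=0$ and negative at $s=2$, so all three of its roots are real. For $0<x<\log\frac32$, we have $\tanh\frac{x+i\pi}2=\coth\frac x2>5$. By continuity of the roots,
$$\operatorname{Im}M_\tau(x+iy)=\int\frac{\sin y}{\cosh(x+t)+\cos y}\,d\tau(t)\longrightarrow0\qquad(y\uparrow\pi),$$
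locally uniformly for $x\in(0,\log\frac32)$. The kernel divided by $2y$ is an approximate identity. Hence $\tau$ gives no mass to this interval.

Being even and unimodal, $\tau$ must equal $c\delta_0$, so $K^{-1}(u)=c\tanh(u/2)$. Letting $u\to\infty$ gives $c=\frac34$. This forces $K'(0)=\frac83$, whereas $K'(0)=\frac{10}3$. The contradiction proves the theorem. ∎

## 6. Proof of Theorem C

The idea is that, on a very wide plateau, free convolution with any nondegenerate law acts to first order as classical convolution with a Cauchy kernel. That classical convolution can create arbitrarily many modes was shown by Sato [Sa]. We use a direct construction.

**Step 1: a staircase.** For large $R$, let $\chi\ge0$ be the compactly supported step function with
$$\chi'=\tfrac{R^2}2\,\delta_{-R}-\sum_{j=1}^N\delta_{10j}-\big(\tfrac{R^2}2-N\big)\delta_{R^2}.$$
It is unimodal with mode $0$. Put
$$S(\zeta)=\frac i\pi\int\frac{\chi(s)\,ds}{\zeta-s},\qquad P(x)=\operatorname{Re}S(x+i)=\frac1\pi\int\frac{\chi(s)\,ds}{1+(x-s)^2}.$$
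As $R\to\infty$,
$$\pi P'(x)\longrightarrow\frac12-\sum_{j=1}^N\frac1{1+(x-10j)^2}.$$
The sum is at least $1$ at each point $10j$. It is less than $\frac2{25}\sum_{n\ge0}(2n+1)^{-2}<\frac1{10}$ at each point $10j-5$. We can therefore fix $R$ so that
$$P'(10j-5)>0>P'(10j),\qquad j=1,\dots,N.\tag{9}$$

**Step 2: the scale set by $\mu$.** By [BV], there is a holomorphic function $\varphi$ on a truncated cone $\{|\operatorname{Re}w|<\operatorname{Im}w,\ \operatorname{Im}w>M\}$ such that
$$w+\varphi(w)\in\mathbb C^+,\qquad F_\mu(w+\varphi(w))=w,\qquad\varphi(iL)=o(L).$$
Since $\mu$ is not a point mass, $\operatorname{Im}F_\mu(z)>\operatorname{Im}z$ on $\mathbb C^+$. Thus $\operatorname{Im}\varphi<0$.

Write $\varphi(iL)=c-id$ and $\varepsilon=\sqrt{d/L}$. Then $d>0$, and $\varepsilon\to0$ as $L\to\infty$. For large $L$, the function
$$E_L(s)=\frac{\varphi(iL/(1+s))-\varphi(iL)}d$$
is holomorphic on $|s|<\frac14$, vanishes at $0$, and has imaginary part less than $1$. By the Borel–Carathéodory inequality,
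$$|E_L(s)|\le16|s|\qquad\text{for }|s|\le\tfrac18.\tag{10}$$

**Step 3: the law $\nu$.** Let $\nu$ have the unimodal density
$$\frac1{\pi L}\Big(\mathbf 1_{[-B,B]}(x)+\varepsilon\chi(x/d)\Big),$$
where $B\sim\pi L/2$ is chosen to make the mass one. Locally uniformly for $\zeta\in\mathbb C^+$,
$$\int_{-B}^B\frac{dx}{\zeta d-x}=-i\pi+O(\varepsilon^2).$$
Hence
$$F_\nu(\zeta d)=\frac{iL}{1+\varepsilon S_L(\zeta)},$$
where $S_L\to S$ locally uniformly on $\mathbb C^+$.

**Step 4: subordination.** For $\zeta$ in a fixed compact subset of $\mathbb C^+$ and large $L$, set
$$\omega_2=\zeta d,\qquad w=F_\nu(\omega_2),\qquad\omega_1=w+\varphi(w).$$
Then $F_\mu(\omega_1)=F_\nu(\omega_2)=w$, and
$$z:=\omega_1+\omega_2-w=c+Z_L(\zeta)\,d,\qquad\text{where }Z_L(\zeta)=\zeta-i+E_L(\varepsilon S_L(\zeta)).$$

We claim that $F_{\mu\boxplus\nu}(z)=w$ whenever $z\in\mathbb C^+$. Put $k_\mu(\omega)=F_\mu(\omega)-\omega$, and define $k_\nu$ likewise. Both $\omega_2$ and the subordination value in (8) are fixed points of
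$$\omega\longmapsto z+k_\mu\big(z+k_\nu(\omega)\big).$$
This self-map of $\mathbb C^+$ has imaginary part at least $\operatorname{Im}z$, so it is not the identity. It thus has at most one fixed point, which proves the claim.

By (10), $Z_L(\zeta)\to\zeta-i$ locally uniformly. Consider the rectangle
$$0<\operatorname{Re}\xi<10N+1,\qquad|\operatorname{Im}\xi|<\tfrac12.$$
By Rouché's theorem, for large $L$ the map $Z_L$ has a holomorphic right inverse $\zeta_L$ on this rectangle, and $\zeta_L(\xi)\to\xi+i$ uniformly. On the upper half of the rectangle,
$$G_{\mu\boxplus\nu}(c+\xi d)=-\frac iL\big(1+\varepsilon S_L(\zeta_L(\xi))\big).$$

By Stieltjes inversion, $\mu\boxplus\nu$ has the analytic density
$$\frac1{\pi L}\Big(1+\varepsilon\operatorname{Re}S_L(\zeta_L(x))\Big)$$
at the point $c+xd$, for $0<x<10N+1$. The derivative of $\operatorname{Re}S_L(\zeta_L(x))$ converges to $P'(x)$. By (9), for large $L$ the density has a strict local maximum with $x\in(10j-5,10j)$, for each $j=1,\dots,N$. ∎
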